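# Walls in the troughs of recurrent epidemics: the probability of becoming endemic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In classical epidemic theory, one case of an infection with reproduction number $R>1$ starts a major outbreak with probability about $1-1/R$. Whether the infection then becomes endemic is decided in the troughs that follow. We study this for the Markovian SIR model with demography, when the ratio $\varepsilon$ of infectious period to lifetime tends to $0$ and the population size $N$ outgrows every power of $1/\varepsilon$. We prove that the probability of becoming endemic is asymptotic to
$$(1-1/R)\,(1-e^{-\Theta})\,(1-e^{-\Delta}),$$
with explicit $\Theta\asymp N\sqrt\varepsilon\,e^{-A/\varepsilon}$ and $\Delta\asymp\sqrt\varepsilon\,(\log N)^{3/2}$. The second factor accounts for the first trough and had been predicted by formal asymptotics. The third is the survival probability of a Galton–Watson process whose generations are the later epidemic waves. It shows that an infection which survives the first trough is safe only if $\log N\gg\varepsilon^{-1/3}$.

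## 1. Introduction

Let one case of an immunizing infection enter a fully susceptible population of size $N$, and let the mean infectious period be a fraction $\varepsilon$ of the mean lifetime. A major outbreak leaves too few susceptibles to sustain transmission, so the number of infectives falls until births have made up the loss. In the deterministic model the infection always recovers from this *trough* and approaches an endemic equilibrium through damped waves. In a finite population it may die out on the way, which is called *epidemic fade-out* or *burnout*. The problem of finding the probability that it becomes endemic is raised by Diekmann and Heesterbeek (2000), and it is among the challenges listed by Britton et al. (2015).

Our approach comes from population genetics. Boenkost, Hermann, Tóbiás and Wakolbinger (2026) study the logarithmic size of a family with a small growth rate $s$. Above size $1/|s|$ the logarithm follows a deterministic line, their *roof*. The range below acts as a *wall*: a declining family that enters it is lost almost at once, and a family conditioned to survive crosses it almost at once. The second effect was observed by Barton (1998). We carry this picture over to the infectives, whose growth rate changes with the number of susceptibles and passes through zero in every trough. We first describe the consequences heuristically.

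***The first trough.*** The growth rate crosses zero with a slope of order $\varepsilon$. It is therefore effectively of order $\sqrt\varepsilon$, and the wall has a height $m\asymp\varepsilon^{-1/2}$. The deterministic number of infectives has its minimum near $BNe^{-A/\varepsilon}$, where $A$ and $B$ depend on $R$. Let $\Theta$ be this minimum divided by $m$. The number of transmission chains that get through the trough is then roughly Poisson with mean $\Theta$.

***Later troughs.*** If $\Theta$ is small and the infection survives nonetheless, it restarts from the top of the wall, however deep the deterministic curve has gone. It continues like a deterministic solution whose last minimum was $m$ times a standard exponential variable. Damping lifts the next minimum by a factor $e^\Delta$, which may be close to $1$. The numbers of chains passing successive troughs thus behave like a Galton–Watson process with geometric offspring of mean $e^\Delta$. This process survives with probability $1-e^{-\Delta}$.

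***Related work.*** An approximation of the form $e^{-\Theta}$ for fade-out in the first trough is due to van Herwaarden (1997), who used matched asymptotic expansions. Meerson and Sasorov (2009) computed the exponent by a WKB method in the regime where fade-out is rare. Ballard, Bean and Ross (2016) gave a numerical method. Parsons, Bolker, Dushoff and Earn (2024) obtained closed-form approximations by joining the deterministic wave to a birth-and-death process in the trough. We use the same division of the path. These works give approximations supported by numerics, rather than limit theorems.

Rigorous results are available on either side of the transition. Ball, Britton and Trapman (2017) treat a model with importation in a regime corresponding to $\varepsilon\log N\to0$, where each major outbreak ends in extinction with high probability. For fixed $\varepsilon$ and $N\to\infty$, extinction times are exponentially long (Montagnon 2018; Pardoux 2020). The time to extinction from the endemic state (Nåsell 1999) is a separate question, which we do not address.

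To our knowledge, Theorem 2.3 is the first proof of the first-trough formula. It holds with relative accuracy both when persistence is rare and, in the exponent, when fade-out is rare. The factor $1-e^{-\Delta}$ and the law of the number of waves appear to be new even as predictions.

***Structure of the paper.*** Section 2 states the result. Section 3 analyses single waves and troughs and proves part I. Section 4 joins them into a branching process and proves parts II and III. Section 5 discusses the scope of the result.

## 2. Model and main result

### 2.1 The SIR model with demography

Fix $R>1$ and take the mean infectious period as the unit of time.

**Definition 2.1.** For $N\in\mathbb N$ and $\varepsilon\in(0,1)$, the numbers $(S,I)$ of susceptibles and infectives form a Markov chain which starts in $(N,1)$ and has the transitions
$$
\begin{aligned}
(S,I)&\to(S+1,I)&&\text{at rate }\varepsilon N, &(S,I)&\to(S-1,I+1)&&\text{at rate }RSI/N,\\
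(S,I)&\to(S-1,I)&&\text{at rate }\varepsilon S, &(S,I)&\to(S,I-1)&&\text{at rate }I.
\end{aligned}
$$

The sum $S+I$ is dominated by an immigration–death chain. Hence $I$ is almost surely absorbed in $0$ after finitely many jumps.

We write $Z=(x,y)=(S/N,I/N)$ and $u=Rx-1$. The drift of $Z$ is the vector field $F$ of
$$\dot x=\varepsilon(1-x)-Rxy,\qquad \dot y=uy. \tag{2.1}$$
Its endemic equilibrium is $x_*=1/R$, $y_*=\varepsilon(1-x_*)$. Throughout, $\varepsilon=\varepsilon_N$, $\ell=\log(1/\varepsilon)$, and as $N\to\infty$
$$\varepsilon\to0,\qquad \frac{\log N}{\ell}\to\infty. \tag{2.2}$$

**Definition 2.2.** The *number of waves* $\mathcal N$ is the number of upcrossings of $[y_*/2,\,y_*]$ by $y$. The *endemic set* consists of the states with $|x/x_*-1|\le\varepsilon$ and $|y/y_*-1|\le\varepsilon$. We write $\mathcal E$ for the event that the chain visits this set.

Thus $\{\mathcal N\ge1\}$ is a major outbreak, and $\{\mathcal N=1\}$ is fade-out in the first trough.

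### 2.2 The probability of becoming endemic

Put
$$a(x)=\int_{x_*}^x\frac{Rz-1}{1-z}\,dz\quad(0\le x<1),\qquad Y(x)=1-x+x_*\log x.$$
The function $a$ is convex with minimum $a(x_*)=0$. If the term $Rxy$ in (2.1) is dropped, then $\log y-a(x)/\varepsilon$ is conserved. The curve $y=Y(x)$ is the outbreak without demography, and it ends at the zero $x_f\in(0,x_*)$ of $Y$. Define
$$A=a(x_f)=1-Rx_f+(R-1)\log\frac{1-x_*}{1-x_f},$$
$$B=Y(x_*)\exp\left\{-\frac1{1-x_f}\left[\int_{x_f}^{x_*}\frac{(x_*-x)(x-x_f)}{x^2\,Y(x)}dx+\int_{x_*}^1\frac{x_f(x-x_*)(1-x)}{x^2\,Y(x)}dx\right]\right\}.$$
Both integrands are bounded. Finally, let
$$\Theta=B\sqrt{\frac{(R-1)\varepsilon}{2\pi}}\;N e^{-A/\varepsilon},\qquad \Delta=\frac{2R}{3}\sqrt{\frac{\varepsilon}{R-1}}\;(2\log N)^{3/2}.$$

**Theorem 2.3.** *Assume* (2.2). *As $N\to\infty$ the following hold.*

**I)** *We have $\mathbb P(\mathcal N\ge1)\to1-1/R$ and*
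$$-\log\mathbb P(\mathcal N=1\mid\mathcal N\ge1)\sim\Theta.$$

**II)** *We have*
$$\mathbb P(\mathcal E)\sim\Big(1-\frac1R\Big)\big(1-e^{-\Theta}\big)\big(1-e^{-\Delta}\big).$$

**III)** *If $\Delta\to\Delta_0\in[0,\infty)$, then for every $n\ge1$*
$$\mathbb P(\mathcal N>n\mid\mathcal N\ge2)\to\frac1{1+e^{-\Delta_0}+\dots+e^{-(n-1)\Delta_0}}.$$

**Remark 2.4.**

a) Parts I and II make no assumption on $\Theta$ or $\Delta$. Either may tend to $0$ or to $\infty$ at any speed compatible with (2.2).

b) Let $N_c=B^{-1}\sqrt{2\pi/((R-1)\varepsilon)}\;e^{A/\varepsilon}$. If $N/N_c\to z\in[0,\infty]$, then $\mathbb P(\mathcal E)\to(1-1/R)(1-e^{-z})$.

## 3. Proof of Theorem 2.3 part I

### 3.1 Strategy of the proof

We cut the path at the levels $L=\lceil\varepsilon^4N\rceil$ and $2L$. The *ignition* runs from $I=1$ until $I\in\{0,2L\}$. A *wave* runs from $2L$ until $I=L$. A *trough* runs from $L$ until $I\in\{0,2L\}$ or until a deadline is reached. Since $L$ is large, waves are deterministic to high precision. Since $L/N$ is small, the infectives in a trough hardly affect $S$ and are close to a branching process.

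Constants $c,C>0$ may change from line to line. They depend only on $R$ and on parameters declared to be fixed. All estimates hold for large $N$, uniformly in the initial states allowed.

We call a quantity *negligible* if its absolute value is at most $\exp(-N\varepsilon^C)$ for some $C$. By (2.2) and the definition of $\Theta$,
$$\text{a negligible quantity is } o\big(\exp(-\varepsilon^{-j}-j\Theta)\big)\text{ for every fixed } j. \tag{3.1}$$
It remains negligible after multiplication by $N$ or by $\exp(Ne^{-1/(2\varepsilon)})$.

Define $\bar x\in(x_*,1)$ by $a(\bar x)=A+2$. The height of the wall is
$$m=\int_0^{\bar x}\frac{Rz\,e^{-a(z)/\varepsilon}}{\varepsilon(1-z)}\,dz\sim\sqrt{\frac{2\pi}{(R-1)\varepsilon}},$$
by Laplace's method and $a''(x_*)=R^2/(R-1)$. We follow the quantity
$$\theta(x,y)=\frac{Ny}{m}\,e^{-a(x)/\varepsilon}\qquad(\theta=0\text{ for }x\ge1).$$
It is the minimum of the deterministic trough through $(x,y)$, measured in units of the wall.

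We also need
$$V(x)=x-x_*-x_*\log\frac x{x_*},\qquad v=V(x)+y,\qquad W=\frac v{y_*}-\log y,\qquad d(x)=a(x)-\frac{V(x)}{1-x_*}.$$
Here $W$ is the classical Lyapunov function of (2.1); see Korobeinikov and Wake (2002). Direct computation gives, along solutions of (2.1),
$$\dot v=\frac{\varepsilon(1-x)u}{Rx},\qquad \dot W=-\frac{u^2}{(R-1)x}, \tag{3.2}$$
and, for $0<x<1$,
$$d'(x)=\frac{u^2}{(R-1)x(1-x)},\qquad \log\theta=\log\frac Nm-W+\frac y{y_*}-\frac{d(x)}\varepsilon. \tag{3.3}$$
As $u\to0$,
$$a(x)\sim\frac{u^2}{2(R-1)},\qquad V(x)\sim\frac{u^2}{2R},\qquad d(x)\sim\frac{Ru^3}{3(R-1)^2}. \tag{3.4}$$

### 3.2 Ignition, waves and troughs

**Proposition 3.1 (Ignition).** *The event $\mathcal I$ that $I$ reaches $2L$ has probability tending to $1-1/R$. On $\mathcal I$, outside an event of negligible probability, $|x-1|\le C\varepsilon^3$ at the hitting time.*

**Proposition 3.2 (Wave).** *There is a constant $M_0$ with the following property. Start from $I=2L$ and $x_0\in(x_*,2]$, with $u_0^2\ge M_0\varepsilon\ell$. Let $t_e$ be the first time that $I=L$. Outside an event of negligible probability, $y$ makes exactly one upcrossing of $[y_*/2,y_*]$ during $[0,t_e]$, the endemic set is not visited in this time, and the following hold.*

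*a) If $x_0=1+O(\varepsilon^3)$, then $x_{t_e}=x_f+o(1)$ and $\theta(Z_{t_e})=(1+o(1))\Theta$.*

*b) If $u_0\to0$ and $u_0^2/(\varepsilon\ell)\to\infty$, then $u_{t_e}\sim-u_0$ and*
$$\log\frac{\theta(Z_{t_e})}{\theta(Z_0)}\sim\frac{2Ru_0^3}{3(R-1)^2\varepsilon}.$$

By (3.4) we can fix $M\ge10$ so large that $x\in(x_*,1)$ and $a(x)\ge(M-1)\varepsilon\ell$ imply $u^2\ge M_0\varepsilon\ell$.

**Definition 3.3.** A state is a *launch* if
$$I=2L,\qquad x_*<x<1,\qquad (M-1)\varepsilon\ell\le a(x)\le A+3,\qquad \theta\ge\varepsilon^3.$$

Proposition 3.2 applies to every launch. For an initial value $x_0$, put $\chi(t)=1-(1-x_0)e^{-\varepsilon t}$.

**Proposition 3.4 (Trough).** *Start from $I=L$ and $x_0\in[x_f/2,x_*)$, with $M\varepsilon\ell\le a(x_0)\le A+1$. Define $t_2$ by $\chi(t_2)=\bar x$, and let $\tau$ be the minimum of $t_2$ and the first time that $I\in\{0,2L\}$. Put $\vartheta=\theta(Z_0)$ and $X=\theta(Z_\tau)$. Say that the trough fails if $I_\tau>0$ and $Z_\tau$ is not a launch. Then, up to negligible additive errors,*

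*a) $\mathbb P(I_\tau=0)=\exp\big(-(1+O(\varepsilon^2))\vartheta\big)$;*

*b) $\mathbb P(\text{the trough fails})\le C\varepsilon^2\vartheta\exp\big(-(1-C\varepsilon^2)\vartheta\big)$;*

*c) uniformly in $0<\lambda\le\varepsilon^{-3}$,*
$$\mathbb E\,e^{-\lambda X}=\exp\Big(-(1+O(\varepsilon^2))\frac{\lambda\vartheta}{1+\lambda}\Big).$$

So $X$ is close to a sum of a Poisson$(\vartheta)$ number of standard exponential variables. If $\vartheta$ is small, conditioning on survival makes $\theta$ jump from $\vartheta$ to order one. This is the crossing of the wall.

### 3.3 Proof of Propositions 3.1, 3.2 and 3.4

We begin with a standard estimate; compare Darling and Norris (2008).

**Lemma 3.5.** *Fix $j,K\ge1$. Outside an event of negligible probability,*
$$\Big|Z_t-Z_0-\int_0^tF(Z_r)\,dr\Big|\le\varepsilon^j$$
*for all $t\le\varepsilon^{-j}$ up to the first time that $x+y>K$.*

*Proof.* Each coordinate $H$ of the stopped difference is a martingale. Its jumps have size at most $1/N$ and total rate at most $CN$. Hence $\exp(\mu H_t-C\mu^2t/N)$ is a supermartingale for $|\mu|\le N$. Taking $\mu=\pm N\varepsilon^{2j}/(4C)$ gives
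$$\mathbb P\Big(\sup_{t\le\varepsilon^{-j}}|H_t|\ge\varepsilon^j/2\Big)\le2\exp\big(-N\varepsilon^{3j}/(16C)\big).\qquad\square$$

**Lemma 3.6.** *Start from $x_0\le1$ and $I<2L$. Outside an event of negligible probability, $|x_t-\chi(t)|\le C\varepsilon^3$ for all $t\le N$ up to the first time that $I=2L$.*

*Proof.* Let $D=x-\chi$. Consider an interval $[t_0,t_0+1/\varepsilon]$ with $x_{t_0}\le2$. Since $y\le3\varepsilon^4$, Lemma 3.5 with $j=4$ gives
$$D_t=D_{t_0}-\varepsilon\int_{t_0}^tD_r\,dr+O(\varepsilon^3).$$
Therefore $D_t=D_{t_0}e^{-\varepsilon(t-t_0)}+O(\varepsilon^3)$. Apply this to at most $N$ successive intervals. The errors sum geometrically, and the exceptional probabilities have a negligible sum. $\square$

*Proof of Proposition 3.1.* Here $\chi\equiv1$. As long as $|x-1|\le C\varepsilon^3$, each jump of $I$ is upward with conditional probability
$$\frac{Rx}{1+Rx}=\frac R{1+R}+O(\varepsilon^3).$$
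So the jump chain of $I$ lies between two simple random walks with such upward probabilities.

The lower walk has positive drift. Hence $I$ reaches $\{0,2L\}$ within $CL$ jumps, except with probability $e^{-cL}$. The waiting times between jumps are dominated by standard exponentials, and $CL\le N/2$. Thus, outside an event of negligible probability, either the ignition is over or the bound on $x$ has been violated by time $N$. Lemma 3.6 excludes the second alternative. The ruin formula for the two walks now gives $\mathbb P(\mathcal I)\to1-1/R$. $\square$

*Proof of Proposition 3.2.* **1. The deterministic wave.** Consider the solution of (2.1) with the same initial state. We have $v_0\asymp u_0^2$. On $\{v\le2v_0\}$, the coordinate $x$ stays in a fixed compact subset of $(0,\infty)$, and
$$V(x)\asymp u^2,\qquad |u|\le Cu_0,\qquad |\dot v|\le C\varepsilon u_0.$$
For any fixed $C_1$ and all $t\le C_1\ell/u_0$ it follows that
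$$|v-v_0|\le CC_1\varepsilon\ell\le v_0/10, \tag{3.5}$$
provided $M_0$ is large enough in terms of $C_1$.

While (3.5) holds, $y\le v_0/2$ implies $|u|\ge cu_0$. The solution therefore passes through three stages.

- First $y$ grows at rate at least $cu_0$ until it reaches $v_0/2$. This takes time at most $C\ell/u_0$.
- While $y\ge v_0/2$, we have $\dot x\le\varepsilon-cv_0\le-cu_0^2$. This stage lasts at most $C/u_0$. At its end $\dot y\le0$, so $u\le-cu_0$.
- Then $y$ decays at rate at least $cu_0$. It reaches $\varepsilon^4/2$ within a further time $C\ell/u_0$.

The constants in these durations do not depend on $C_1$. We choose $C_1$ larger than their sum, and then $M_0$. Note that $y$ is unimodal, with its peak at the unique time $t_p$ when $x=x_*$.

**2. The chain follows the solution.** On the region $\{|u|\le Cu_0,\ 0\le y\le Cu_0^2\}$, the field $F$ has Lipschitz constant $Cu_0$ in the norm $|x|+|y|/u_0$. Over the time $C_1\ell/u_0$, Gronwall's inequality thus amplifies errors by at most $\varepsilon^{-C}$. Apply Lemma 3.5 with $j$ large. Outside an event of negligible probability, the chain stays within $\varepsilon^{10}$ of the solution during all three stages.

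Consequently $t_e$ falls in the third stage, and there is exactly one upcrossing. The endemic set is avoided, because $v\le2y_*$ there, whereas $v_0\gg y_*$. At time $t_e$, the values of $\log\theta$ for the chain and for the solution differ by $O(\varepsilon^5)$. It remains to prove a) and b) for the solution.

**3. Proof of a).** Now $t_e=O(\ell)$ and $v_0=V(1)+O(\varepsilon^3)$. Since $Y=V(1)-V$, (3.5) gives
$$y=Y(x)+v-V(1)=Y(x)+O(\varepsilon\ell). \tag{3.6}$$
At time $t_e$ we have $y=O(\varepsilon^4)$ and $x<x_*$. Hence $x_{t_e}=x_f+O(\varepsilon\ell)$ and $Y(x_{t_e})=v_0-v_{t_e}+O(\varepsilon^3)$. Since $a'(x_f)/Y'(x_f)=-Rx_f/(1-x_f)$, Taylor's formula and (3.2) yield
$$\frac{a(x_{t_e})-A}\varepsilon=\int_0^{t_e}g(x)\,dt+O(\varepsilon\ell^2),\qquad g(x)=\frac{x_f(1-x)u}{(1-x_f)x}.$$
Also $\log y_{t_e}=\log Y(x_*)+\int_{t_p}^{t_e}u\,dt+o(1)$. Therefore
$$\log y_{t_e}-\frac{a(x_{t_e})-A}\varepsilon=\log Y(x_*)-\int_0^{t_p}g\,dt+\int_{t_p}^{t_e}(u-g)\,dt+o(1), \tag{3.7}$$
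where
$$u-g=\frac{u\,(x-x_f)}{(1-x_f)x}.$$

The zeros of $Y$ at $1$ and $x_f$ are simple. So $g/Y$ is continuous on $[x_*,2]$, and $(u-g)/Y$ is continuous on $[x_f/2,x_*]$. For a bounded continuous function $h$, (3.6) and the identity $y=(\varepsilon(1-x)-\dot x)/(Rx)$ give
$$\int h(x)Y(x)\,dt=-\int\frac{h(x)}{Rx}\,dx+O(\varepsilon\ell^2)$$
on either time interval. Thus the right side of (3.7) tends to
$$\log Y(x_*)-\int_{x_*}^1\frac{g}{RxY}\,dx+\int_{x_f}^{x_*}\frac{u-g}{RxY}\,dx=\log B.$$
Hence $\theta(Z_{t_e})\sim BNe^{-A/\varepsilon}/m\sim\Theta$.

**4. Proof of b).** By (3.5), $V(x_{t_e})\sim V(x_0)$, so $u_{t_e}\sim-u_0$. By (3.2), $W$ changes during the wave by
$$O(u_0^2t_e)=O(u_0\ell)=o(u_0^3/\varepsilon).$$
At both ends $y/y_*=O(\varepsilon^3)$, while $u_0^3/\varepsilon\ge\sqrt\varepsilon$. By (3.3), the increment of $\log\theta$ is therefore $(d(x_0)-d(x_{t_e}))/\varepsilon+o(u_0^3/\varepsilon)$. Now use (3.4). $\square$

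*Proof of Proposition 3.4.* **1. Generating functions.** We have $t_2\le C/\varepsilon$. Let $\zeta$ be the first time that the bound in Lemma 3.6 is violated. The probability of $\{\zeta\le\tau\}$ is negligible, and we stop all processes at $\tau\wedge\zeta$. Before that time, the infection rate $Rx$ per infective lies between the deterministic functions
$$b^\pm(t)=R\chi(t)\pm C\varepsilon^3.$$
For $b\in\{b^+,b^-\}$ put
$$\rho(t)=\int_0^t(b-1)\,dr=\frac{a(\chi(t))-a(x_0)}\varepsilon+O(\varepsilon^2).$$

Following Kendall (1948), consider solutions of $\dot w=(b-1)w-b$. They satisfy
$$w(t)=e^{\rho(t)-\rho(t')}w(t')+\int_t^{t'}b(r)\,e^{\rho(t)-\rho(r)}\,dr. \tag{3.8}$$
If $w(t')\ge1$, then $w\ge1$ on $[0,t']$, because $\dot w=-1$ wherever $w=1$. The process
$$G_t=\big(1-1/w(t)\big)^{I_t}\qquad(0^0=1)$$
has drift $I_tG_t\,(b-Rx_t)/w(t)$. So for $w\ge1$ it is a submartingale if $b=b^+$ and a supermartingale if $b=b^-$. For $w<0$ and $b=b^+$ it is a supermartingale.

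**2. No early return.** Define $t_1$ by $\chi(t_1)>x_*$ and $a(\chi(t_1))=M\varepsilon\ell$. For $r\le t\le t_1$ we have
$$\rho(t)\le O(\varepsilon^2),\qquad \rho(t)-\rho(r)\le M\ell+O(\varepsilon^2).$$
Take $b=b^+$ and $w(0)=-\varepsilon^{-M-2}$. By (3.8),
$$0<-w(t)\le(1+o(1))\varepsilon^{-M-2}+C\varepsilon^{-M-1}\qquad(t\le t_1).$$
Hence $G_0\le\exp(L\varepsilon^{M+2})$, whereas $G_t\ge\exp(\frac32L\varepsilon^{M+2})$ if $I_t=2L$ and $t\le t_1$. By optional stopping, the probability of $\{I_\tau=2L,\ \tau\le t_1\}$ is negligible.

**3. Proof of c).** For $0<\lambda\le2\varepsilon^{-3}$ take $w(t_2)=me^{a(\bar x)/\varepsilon}/\lambda\ge1$. Substituting $z=\chi(r)$ in (3.8) gives
$$w(t)=(1+O(\varepsilon^2))\,m\,e^{a(\chi(t))/\varepsilon}\big(\lambda^{-1}+Q(t)\big),\qquad Q(t)=\frac1m\int_{\chi(t)}^{\bar x}\frac{Rz\,e^{-a(z)/\varepsilon}}{\varepsilon(1-z)}\,dz.$$
Here $Q(0)=1-O(\varepsilon^{M-1})$, and $Q(t)=O(\varepsilon^{M-1})$ for $t\ge t_1$. At $t=0$ and for $t\ge t_1$ we also have $1/w(t)=O(\varepsilon^{M-3})$. It follows that
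$$G_0=\exp\Big(-(1+O(\varepsilon^2))\frac{\lambda\vartheta}{1+\lambda}\Big),\qquad G_\tau=\exp\big(-(1+O(\varepsilon^2))\lambda X\big).$$
The second identity is trivial if $I_\tau=0$. It holds on $\{t_1\le\tau<\zeta\}$ because there $a(x_\tau)=a(\chi(\tau))+O(\varepsilon^3)$. The remaining cases have negligible probability.

Optional stopping with $b^+$ gives a lower bound on $\mathbb EG_\tau$, and with $b^-$ an upper bound. Replacing $\lambda$ by $(1\pm C\varepsilon^2)\lambda$ changes $\lambda/(1+\lambda)$ only by a factor $1+O(\varepsilon^2)$. This proves c).

**4. Proof of a).** The upper bound follows from c) with $\lambda=\varepsilon^{-3}$. For the lower bound take $b=b^+$ and $w(t_1)=1$. Then (3.8) gives $w(0)=(1+O(\varepsilon^2))me^{a(x_0)/\varepsilon}$, so
$$G_0=\exp\big(-(1+O(\varepsilon^2))\vartheta\big).$$
By step 2, outside an event of negligible probability, $G_{\tau\wedge t_1}$ is the indicator of extinction by time $t_1$. The submartingale property gives the claim.

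**5. Proof of b).** Outside an event of negligible probability, failure can occur in only two ways. Either $I_\tau=2L$ and $X<\varepsilon^3$, or $\tau=t_2$, in which case $X\le3e^{-1/\varepsilon}\vartheta$. With $\lambda=\varepsilon^{-3}$, both imply $\lambda X\le1+e^{-1/(2\varepsilon)}\vartheta$. Up to a negligible error, the probability of failure is thus at most
$$\exp\big(1+e^{-1/(2\varepsilon)}\vartheta\big)\Big(\mathbb Ee^{-\lambda X}-\mathbb P(I_\tau=0)\Big).$$
By a) and c), the last bracket is at most $C\varepsilon^2\vartheta e^{-(1-C\varepsilon^2)\vartheta}$ plus a negligible term. Since $\vartheta\le N$, the prefactor keeps that term negligible. $\square$

### 3.4 Completion of the proof of Theorem 2.3 part I

We have $\{\mathcal N\ge1\}\subset\mathcal I$. By Propositions 3.1 and 3.2, the difference of these events has negligible probability. Hence $\mathbb P(\mathcal N\ge1)\to1-1/R$.

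On $\mathcal I$, again outside an event of negligible probability, the first wave ends in a state to which Proposition 3.4 applies with $\vartheta=(1+o(1))\Theta$. If the trough ends in extinction, then $\mathcal N=1$. If it ends in a launch, then $\mathcal N\ge2$ by Proposition 3.2, up to negligible probability.

By Proposition 3.4 a) and b), the probability of extinction or failure is at most
$$e^{-(1-C\varepsilon^2)\vartheta}(1+C\varepsilon^2\vartheta)\le e^{-(1-2C\varepsilon^2)\vartheta}$$
plus a negligible term. Together with the lower bound in a), this gives
$$\mathbb P(\mathcal N=1\mid\mathcal N\ge1)=e^{-(1+o(1))\Theta}+\text{negligible}.$$
Since $\Theta\ge e^{-(A+1)/\varepsilon}$, (3.1) shows that the error is $o(\min(\Theta,1)e^{-2\Theta})$. It can therefore be absorbed in the exponent. $\square$

The same estimates give
$$\mathbb P(\text{first trough ends in a launch}\mid\mathcal I)\sim\mathbb P(\text{no extinction by its end}\mid\mathcal I)\sim1-e^{-\Theta}. \tag{3.9}$$

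## 4. Proof of Theorem 2.3 parts II and III

### 4.1 Settling at the endemic equilibrium

Once the troughs lie well above the wall, the infection is no longer in danger.

**Proposition 4.1.** *Starting from a launch with $\theta\,e^{d(x)/\varepsilon}\ge\varepsilon^{-24}$, the chain visits the endemic set with probability $1-o(1)$.*

*Proof.* The initial value $W_0$ is at most $C/\varepsilon$, and (3.3) gives $Ne^{-W_0}\ge\varepsilon^{-24}$. In every state with $y>0$,
$$y\ge e^{-W},\qquad W\ge\frac v{2y_*}\ge0.$$
The second bound holds because $y/(2y_*)-\log y\ge1-\log(2y_*)>0$.

Let $\zeta$ be the minimum of $\varepsilon^{-12}$ and the first time that $W>W_0+1$. Before $\zeta$ we have $c\le x\le C$, $y\le C$ and $I\ge\varepsilon^{-24}/e$.

Let $f$ be one of $x$, $\log y$ and $W$. By Taylor's formula, the generator applied to $f$ differs from $F\cdot\nabla f$ by at most
$$C/I+C/(\varepsilon^2N)\le C\varepsilon^{24}.$$
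The same bound holds for the rate of the predictable quadratic variation of $f(Z)$. By Doob's inequality, with probability $1-O(\varepsilon^4)$,
$$\Big|f(Z_t)-f(Z_0)-\int_0^t(F\cdot\nabla f)(Z_r)\,dr\Big|\le\varepsilon^4\qquad(t\le\zeta) \tag{4.1}$$
for all three functions. We work on this event.

By (3.2), $W$ stays below $W_0+\varepsilon^4$, so $\zeta=\varepsilon^{-12}$. Moreover $\int_0^\zeta u^2\,dt\le C/\varepsilon$. Hence on some interval $[t_0,t_0+1]$ we have $\int u^2\,dt\le C\varepsilon^{11}$.

By (4.1), $|u_t-u_r|\le C|t-r|+C\varepsilon^4$. This forces $|u|\le C\varepsilon^{11/3}\le\varepsilon^3$ throughout the interval. Then (4.1) shows that $\log y$ varies there by $O(\varepsilon^3)$. Finally, (4.1) for $f=x$ gives
$$O(\varepsilon^3)=\int_{t_0}^{t_0+1}\big(\varepsilon(1-x)-(1+u)y\big)\,dt=y_*-y_{t_0}+O(\varepsilon^3).$$
So $Z_{t_0}$ belongs to the endemic set. $\square$

Call a launch *high* if $\theta>\varepsilon^{-24}$, and *regular* otherwise. Since $d\ge0$ on $[x_*,1)$, Proposition 4.1 applies to every high launch. At a regular launch, the definition of $\theta$ and (2.2) give
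$$a(x)/\varepsilon=\log N+O(\ell)\sim\log N. \tag{4.2}$$
On the range of $x$ allowed for launches, $d\asymp a^{3/2}$. So $d(x)/\varepsilon\ge c\Delta$ at a regular launch. We may therefore fix $C_2$ such that
$$\text{if }\Delta\ge C_2\ell,\text{ then Proposition 4.1 applies to every launch.} \tag{4.3}$$

### 4.2 The branching process of waves

In this subsection assume $\Delta\le C_2\ell$. Then $\varepsilon\log N\to0$ and $\Theta\to0$.

Condition on $\mathcal I$, and run waves and troughs alternately. Let $X_n$ be the value of $\theta$ at the end of the $n$th trough, and let $\mathcal F_n$ be the history up to that time. By a *failure* we now mean a failed trough or one of the exceptional events in Propositions 3.1 and 3.2.

We stop at the first index $\nu$ at which there is extinction, a high launch or a failure. This index is almost surely finite. After a failure we set $X_\nu$ equal to a prescribed value, either $0$ or $\infty$.

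**Lemma 4.2.** *Fix $K\ge1$. For either prescribed value, and uniformly in $\sqrt\varepsilon\le\lambda\le K$,*
$$\mathbb E\big[e^{-\lambda X_1}\mid\mathcal I\big]=\exp\Big(-(1+o(1))\frac{\lambda\Theta}{1+\lambda}\Big), \tag{4.4}$$
*and on $\{\nu>n\}$*
$$\mathbb E\big[e^{-\lambda X_{n+1}}\mid\mathcal F_n\big]=\exp\Big(-\frac{\lambda}{1+\lambda}\,e^{(1+o(1))\Delta}X_n\Big). \tag{4.5}$$
*The $o(1)$ terms are bounded by a deterministic null sequence that does not depend on $n$.*

*Proof.* At a regular launch, (4.2) and (3.4) give $u_0^2\sim2(R-1)\varepsilon\log N$. Proposition 3.2 b) applies, and the following trough starts with
$$\vartheta=e^{(1+o(1))\Delta}X_n.$$
It satisfies the hypotheses of Proposition 3.4, since its initial value of $a/\varepsilon$ is again asymptotic to $\log N$. The first trough starts with $\vartheta=(1+o(1))\Theta$.

In both cases $e^{-(A+1)/\varepsilon}\le\vartheta\le\varepsilon^{-C}$. By (3.1), all negligible errors are then $o(\varepsilon^2\vartheta e^{-\vartheta})$.

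Put $\beta=\lambda/(1+\lambda)$, so that $\sqrt\varepsilon/2\le\beta\le1-c$. Changing the final value on failure alters the Laplace transform by at most the probability of failure. By Proposition 3.4 b) and c), the transform therefore equals
$$e^{-(1+O(\varepsilon^2))\beta\vartheta}\big(1+O(\varepsilon^2\vartheta e^{-c\vartheta})\big)=\exp\big(-(1+O(\varepsilon^{3/2}))\beta\vartheta\big).$$
Since $\Delta\gg\sqrt\varepsilon$, the factor $1+O(\varepsilon^{3/2})$ is $e^{o(\Delta)}$. Averaging over the outcome of the preceding wave proves both formulas. $\square$

### 4.3 Completion of the proof of Theorem 2.3 part II

The endemic set is not visited during the ignition, during a trough, or during a non-exceptional wave. In particular $\mathcal E\subset\mathcal I$. By Proposition 3.1, it suffices to show
$$\mathbb P(\mathcal E\mid\mathcal I)\sim(1-e^{-\Theta})(1-e^{-\Delta}).$$
By (3.9) we always have
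$$\mathbb P(\mathcal E\mid\mathcal I)\le(1+o(1))(1-e^{-\Theta}). \tag{4.6}$$
Passing to subsequences, we may assume that one of the following two cases holds for all $N$.

**1. The case $\Delta\ge C_2\ell$.** Here $1-e^{-\Delta}\to1$. The claim follows from (3.9), (4.3) and (4.6).

**2. The case $\Delta\le C_2\ell$.** Here $1-e^{-\Theta}\sim\Theta$. Fix $\sigma\in(0,1)$.

For the lower bound, give failures the value $0$ and take
$$\lambda=\min\{e^{(1-\sigma)\Delta}-1,\ 1/\sigma\}.$$
Then $\lambda\ge\sqrt\varepsilon$ and $1+\lambda\le e^{(1-\sigma)\Delta}$. By (4.5), $e^{-\lambda X_{n\wedge\nu}}$ is a bounded supermartingale. Its final value is $1$ unless we stop at a high launch. By (4.4), the conditional probability of stopping at a high launch is thus at least
$$1-\mathbb E[e^{-\lambda X_1}\mid\mathcal I]\sim\frac{\lambda\Theta}{1+\lambda}\ge(1-\sigma)(1-e^{-\Delta})\,\Theta.$$
Proposition 4.1 turns this into a lower bound on $\mathbb P(\mathcal E\mid\mathcal I)$.

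For the upper bound, (4.6) suffices if $\Delta\to\infty$. So assume that $\Delta$ is bounded. Give failures the value $\infty$ and take $\lambda=e^{(1+\sigma)\Delta}-1$. By (4.5), $e^{-\lambda X_{n\wedge\nu}}$ is now a bounded submartingale. On $\mathcal E$ we stop at a high launch or a failure, and then
$$e^{-\lambda X_\nu}\le\exp(-\lambda\varepsilon^{-24})=o(1).$$
Therefore
$$(1-o(1))\,\mathbb P(\mathcal E\mid\mathcal I)\le1-\mathbb E[e^{-\lambda X_1}\mid\mathcal I]\sim\frac{\lambda\Theta}{1+\lambda}\le(1+\sigma)(1-e^{-\Delta})\,\Theta.$$
Letting $\sigma\downarrow0$ completes the proof. $\square$

### 4.4 Completion of the proof of Theorem 2.3 part III

Put $\mu=e^{\Delta_0}$. Give failures the value $0$, and set $X_n=X_\nu$ for $n>\nu$. Let $\mathbb P'$ be the law conditioned on $\mathcal I\cap\{X_1>0\}$. By Section 3.4, this event has probability asymptotic to $(1-1/R)\Theta$, and it differs from $\{\mathcal N\ge2\}$ by an event of probability $o(\Theta)$. We may therefore compute under $\mathbb P'$.

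By (3.9) and (4.4),
$$\mathbb E'e^{-\lambda X_1}\to\frac1{1+\lambda}.$$
For fixed $\lambda\in(0,\infty)$, (4.5) gives
$$\mathbb E'e^{-\lambda X_{n+1}}=\mathbb E'\exp\Big(-\frac{\mu\lambda}{1+\lambda}X_n\Big)+O\big(\mathbb P'(X_n>\varepsilon^{-24})\big)+o(1). \tag{4.7}$$
By induction, each $X_n$ converges in distribution to a finite limit, so the middle term tends to $0$. By Proposition 3.4 a) and b), (4.7) also holds for $\lambda=\infty$, with $\mathbb P'(X_{n+1}=0)$ on the left and $\mu$ in place of $\mu\lambda/(1+\lambda)$.

Define $\lambda_0=\infty$ and $1/\lambda_{j+1}=(1+1/\lambda_j)/\mu$, so that $1/\lambda_j=\mu^{-1}+\dots+\mu^{-j}$. Iterating (4.7) yields
$$\mathbb P'(X_n>0)\to\frac1{1+1/\lambda_{n-1}}=\frac1{1+\mu^{-1}+\dots+\mu^{-(n-1)}}.$$
Among finitely many cycles, failures and high launches have $\mathbb P'$-probability $o(1)$. Outside these events, $\mathcal N>n$ holds exactly when $X_n>0$. $\square$

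## 5. Discussion and outlook

### 5.1 Two thresholds for the population size

Theorem 2.3 separates three regimes within (2.2).

- If $\log N\ll\varepsilon^{-1/3}$, then $\mathbb P(\mathcal E)\sim(1-1/R)\Theta\Delta$. Even an infection that survives the first trough dies out in a later one with high probability. Given a second wave, there are more than $n$ waves with limiting probability $1/n$, whatever the value of $R$.
- If $\log N\gg\varepsilon^{-1/3}$ and $N\ll N_c$, then $\mathbb P(\mathcal E)\sim(1-1/R)\Theta$. The first trough is the only obstacle after ignition, and it is rarely passed.
- If $N\gg N_c$, a major outbreak becomes endemic with high probability. Fade-out in the first trough has probability $e^{-(1+o(1))\Theta}$.

The threshold $N_c$ is where the first deterministic trough reaches the top of the wall. The threshold $\log N\asymp\varepsilon^{-1/3}$ cannot be seen along the original deterministic solution. It arises because survival resets the height of a trough to that of the wall.

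### 5.2 What remains open

We have kept $R$ fixed and have not treated population sizes that are only polynomial in $1/\varepsilon$. Both thresholds lie well inside the range (2.2). For polynomial $N$ we use neither of the two approximations that (2.2) provides: our error bounds are no longer guaranteed to be small compared with $\Theta$, and $\log N$ no longer dominates the other terms in (4.2).

We expect a formula with the same three factors for models with a latent period or a non-exponential infectious period, with different constants in $\Theta$ and $\Delta$. A proof would need a counterpart of Proposition 3.4 for general branching processes in a slowly varying environment.
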